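# Tensor bundles on generalized Kummer varieties and the cohomology of moduli spaces of Higgs bundles

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Sigma$ be a curve of genus $g\geq 2$. By a theorem of Markman [M], universal classes generate the cohomology of the moduli space of stable Higgs bundles on $\Sigma$ of rank $n$ and coprime degree. This makes the cohomology a representation of $Sp(2g)$. We identify that representation with a coherent cohomology group of the generalized Kummer variety $K$ of dimension $2n-2$.

Section 2 contains a vanishing theorem. The group $\Gamma\cong(\mathbb Z/n)^4$ acts on $K$ by translations. On any tensor bundle, a character of $\Gamma$ of order $n$ occurs only in cohomological degree $n-1$ (Theorem 1).

In Section 3 we compute the surviving group for a twist of $(\wedge^\bullet\Omega_K)^{\otimes g}$. *It is isomorphic, as a representation of $Sp(2g)$, to the total cohomology of the moduli space of $PGL_n$ Higgs bundles* (Theorem 4). Higgs fields with poles are allowed.

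In Section 4 we use this in both directions. All Chern numbers of $K$ are Taylor coefficients of Lefschetz numbers of Higgs moduli spaces (Corollary 9). Conversely, the Beauville form on $K$ gives a change of variables which expresses the Lefschetz numbers for poles of any order through those without poles (Corollary 10).

Göttsche and Soergel computed the cohomology of $\wedge^\bullet\Omega_K$, which corresponds to $g=1$ [GS]. The cohomology of $(\wedge^\bullet\Omega)^{\otimes g}$ is the state space that Rozansky and Witten attach to a surface of genus $g$ [RW]. Hausel and Rodriguez-Villegas conjectured a hook formula for Higgs moduli spaces [HR]. Chuang, Diaconescu and Pan interpreted it as a series of Euler characteristics on the Hilbert schemes of the plane [CDP]. We use their interpretation, together with the point counts of Schiffmann, Mellit, Mozgovoy and O'Gorman [S, Me, MS, MO]. We pass from the plane to $K$ by the methods of Ellingsrud, Göttsche and Lehn [EGL] and Nieper-Wißkirchen [N]. These inputs concern Euler characteristics. The action of $\Gamma$ and Theorem 1 turn them into a statement about a single cohomology group.

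The result has two limitations. The isomorphism comes from a comparison of characters, so it describes neither the grading nor the relations among Markman's generators. Also, Corollary 9 does not settle whether all Chern numbers of $K$ are positive, a question raised in [N] (see also [OSV]).

## 2. A vanishing theorem on generalized Kummer varieties

Let $A$ be a complex abelian surface and $n\geq 2$. Let $K=K_{n-1}(A)$ be the fiber over $0$ of the summation map $A^{[n]}\to A$. The group $\Gamma=A[n]$ acts on $K$ by translations and preserves its symplectic form [B]. For a character $\vartheta$ of $\Gamma$, a subscript $\vartheta$ denotes the isotypic summand.

Let $\mathcal O^{[n]}$ be the rank $n$ tautological bundle. Call a $\Gamma$-equivariant vector bundle on $K$ *natural* if it is obtained from the restrictions of $\Omega_{A^{[n]}}$ and $\mathcal O^{[n]}$ by sums, duals, tensor products and equivariant direct summands. Since $\Omega_{A^{[n]}}|_K\cong\Omega_K\oplus\mathcal O^2$, every tensor bundle of $K$ is natural. So is every power of $\delta:=\det\mathcal O^{[n]}$.

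**Theorem 1.** *Let $E$ be a natural bundle and $\vartheta$ a character of $\Gamma$ of order $m$. Then*
$$H^i(K,E)_\vartheta=0\qquad\text{for}\quad |i-(n-1)|\geq n/m .$$
*In particular, a character of order $n$ occurs only in degree $n-1$.*

**Remark 2.** No positivity of $E$ is assumed. We use only that the Hilbert–Chow map is semismall and that, near a subscheme with several connected components, $E$ is equivariant for independent translations of the components.

Put $t=n/m$. For positive integers $\mu=(\mu_1,\dots,\mu_\ell)$ with sum $n$, set
$$B_\mu=\Big\{(a_1,\dots,a_\ell)\in A^\ell:\ \sum\mu_ia_i=0\Big\}\ \cong\ A^{\ell-1}\times A[\gcd\mu].$$
This group contains $\Gamma$ diagonally. Let $B_\mu^\circ$ be the open subset where the $a_i$ are distinct. Since $B_\mu$ acts simply transitively on itself, we have:

$(*)$ Every $B_\mu$-equivariant quasi-coherent sheaf on $B_\mu$ is $\mathcal O\otimes V$, for a vector space $V$ with trivial action.

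**Proof** (of Theorem 1). The dual of $E$ is natural, and the canonical bundle of $K$ is equivariantly trivial. By Serre duality it suffices to treat $i<n-t$.

Let $X$ be the fiber over $0$ of the summation map on the symmetric product $A^{(n)}$. Let $\rho:K\to X$ be the Hilbert–Chow map and put $F=R\rho_*E$. Let $U_\ell\subset X$ be the open set of cycles supported on at least $\ell$ points. Then $U_\ell\setminus U_{\ell+1}$ is the disjoint union of the strata $X_\mu$ of cycles of type $\mu$, where $\mu$ runs over the partitions with $\ell$ parts. Each of these is closed in $U_\ell$. By the long exact sequences of local cohomology, it suffices to show that
$$H^i_{X_\mu}(U_\ell,F)_\vartheta=0\qquad\text{for } i<n-t. \tag{1}$$

Let $\mathcal H^j$ be the $j$-th local cohomology sheaf of $F|_{U_\ell}$ along $X_\mu$. The set $\rho^{-1}(X_\mu)$ has dimension $2(\ell-1)+(n-\ell)$ by [Br], so its codimension in $K$ is $n-\ell$. Since $K$ is smooth and $E$ is locally free, the local cohomology sheaves of $E$ along this set vanish in degrees less than $n-\ell$. Local cohomology commutes with $R\rho_*$. Hence
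$$\mathcal H^j=0\qquad\text{for } j<n-\ell. \tag{2}$$

Next we describe $\mathcal H^j$ along $X_\mu$. Let $K_\mu\subset\prod A^{[\mu_i]}$ and $Y_\mu\subset\prod A^{(\mu_i)}$ be the fibers over $0$ of the total sum, with Hilbert–Chow map $\rho_\mu:K_\mu\to Y_\mu$. The group $B_\mu$ acts on both by translating the factors. It embeds in $Y_\mu$ as the closed orbit where each cycle is supported at one point.

Let $Y^\circ\subset Y_\mu$ be the open set where the $\ell$ cycles have disjoint supports. Addition of cycles is an étale map $e:Y^\circ\to U_\ell$, and the base change of $\rho$ along $e$ is the restriction of $\rho_\mu$. We have $e^{-1}(X_\mu)=B_\mu^\circ$, and the induced map $f:B_\mu^\circ\to X_\mu$ is a finite étale cover.

The bundles $\Omega_{A^{[n]}}$ and $\mathcal O^{[n]}$ pull back to the external direct sums of the corresponding bundles on the $A^{[\mu_i]}$. We may assume that no direct summands were taken in forming $E$. Then the pullback of $E$ is the restriction of a $B_\mu$-equivariant bundle $E_\mu$ on $K_\mu$, compatibly with $\Gamma$. By flat base change, $e^*\mathcal H^j$ is the restriction of the $B_\mu$-equivariant sheaf $\mathcal H^j_{B_\mu}(R\rho_{\mu*}E_\mu)$.

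Filter $\mathcal H^j$ by the subsheaves annihilated by the powers of the ideal of $X_\mu$. The filtration is exhaustive. Each graded piece $G$ is a quasi-coherent sheaf on $X_\mu$, and $(*)$ gives $f^*G\cong\mathcal O_{B_\mu^\circ}\otimes V$ with $\Gamma$ acting trivially on $V$. The trace makes $G$ an equivariant direct summand of $f_*f^*G$. Lemma 3 below therefore gives $H^a(X_\mu,G)_\vartheta=0$ for $a<\ell-t$. Passing to extensions and to the direct limit, we obtain
$$H^a(U_\ell,\mathcal H^j)_\vartheta=0\qquad\text{for } a<\ell-t. \tag{3}$$
Now (1) follows from (2), (3) and the spectral sequence $H^a(U_\ell,\mathcal H^j)\Rightarrow H^{a+j}_{X_\mu}(U_\ell,F)$. $\square$

**Lemma 3.** *$H^a(B_\mu^\circ,\mathcal O)_\vartheta=0$ for $a<\ell-t$.*

**Proof.** We use induction on $\ell$. The statement is empty if $\ell\leq t$, so assume $\ell>t$. Then $c:=\gcd\mu\leq n/\ell<m$, so $\vartheta$ is nontrivial on $c\Gamma$. This subgroup lies in the identity component of $B_\mu$. That component is an abelian variety, so it acts trivially on $H^*(B_\mu,\mathcal O)$. Thus $H^*(B_\mu,\mathcal O)_\vartheta=0$. With $Z=B_\mu\setminus B_\mu^\circ$ we get
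$$H^a(B_\mu^\circ,\mathcal O)_\vartheta\cong H^{a+1}_Z(B_\mu,\mathcal O)_\vartheta .$$

Stratify $Z$ by the coincidences among the $a_i$. Each stratum is a set $B_\nu^\circ$, where $\nu$ has $\ell'<\ell$ parts and is obtained by merging parts of $\mu$. The local cohomology sheaves of $\mathcal O$ along the smooth subgroup $B_\nu$ are concentrated in degree $2(\ell-\ell')$ and are $B_\nu$-equivariant. By $(*)$ they have exhaustive filtrations by equivariantly trivial bundles on $B_\nu$. By induction, the stratum contributes to the $\vartheta$-part only in degrees at least
$$2(\ell-\ell')+\ell'-t\ \geq\ \ell-t+1 .$$
Hence $H^{a+1}_Z(B_\mu,\mathcal O)_\vartheta=0$ for $a<\ell-t$. $\square$

## 3. Higgs bundles

Let $(\Sigma,x)$ be a general pointed curve of genus $g\geq2$. Fix $p\geq 0$ and set
$$k=\chi(K_\Sigma(px))=g-1+p .$$
Let $M_r$ be the moduli space of stable $K_\Sigma(px)$-valued Higgs bundles of rank $r$ and of a fixed degree prime to $r$. When $p=0$, generality is no restriction, since $M_r$ is diffeomorphic to a character variety.

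Normalize the Chern character of a universal bundle on $M_r\times\Sigma$ so that $c_1$ has no component in $H^2(M_r)\otimes H^0(\Sigma)$. Its Künneth components generate $H^*(M_r,\mathbb Q)$ [M, Theorem 7 and Remark 8]. Thus $H^*(M_r,\mathbb Q)$ is a quotient of a free graded commutative algebra $\mathbb A$ on copies of the groups $H_i(\Sigma,\mathbb Q)$. The kernel is stable under monodromy, and hence under its Zariski closure $Sp(2g)$. So $Sp(2g)$ acts on $H^*(M_r)$, and $-1$ acts on $H^i(M_r)$ by $(-1)^i$.

Let $\widehat M_r$ be the corresponding moduli space of $PGL_r$ Higgs bundles. We have
$$H^*(M_r)\cong\wedge^\bullet H^1(\Sigma)\otimes H^*(\widehat M_r)$$
(see [HT1, HR]). The second factor is the quotient by the ideal generated by $H^1(M_r)$, and it inherits the action.

On $K$, consider the bundle
$$\mathbb S=(\wedge^\bullet\Omega_K)^{\otimes g}=\wedge^\bullet(\Omega_K\otimes\mathbb C^g).$$
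It is the spinor bundle of the orthogonal bundle $\Omega_K\otimes\mathbb C^{2g}$. So $Sp(2g)$ acts on it by bundle automorphisms commuting with $\Gamma$. A torus element with eigenvalues $\alpha_1^{\pm1},\dots,\alpha_g^{\pm1}$ acts on $\Omega^{i_1}\otimes\dots\otimes\Omega^{i_g}$ by $\prod_j\alpha_j^{\,n-1-i_j}$.

**Theorem 4.** *Let $\vartheta$ be a character of $\Gamma$ of order $n$. There is an isomorphism of representations of $Sp(2g,\mathbb C)$*
$$H^*(\widehat M_n,\mathbb C)\ \cong\ H^{n-1}(K,\mathbb S\otimes\delta^k)_\vartheta .$$

Let $\nu$ be a partition with at most $g$ rows and at most $n-1$ columns, and let $V_\nu$ be the irreducible representation of $Sp(2g)$ with that highest weight. Define $\nu^*_i=g-\nu'_{n-i}$ for $1\leq i\leq n-1$, where $\nu'$ is the transpose. Let $\Omega_{[\nu^*]}$ be the tensor bundle on $K$ associated with the representation of $Sp(2n-2)$ of highest weight $\nu^*$. Skew Howe duality [Ho] gives $\mathbb S=\bigoplus_\nu V_\nu\otimes\Omega_{[\nu^*]}$. Hence:

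**Corollary 5.** *Only these $V_\nu$ can occur in $H^*(\widehat M_n)$, and the multiplicity of $V_\nu$ is*
$$\dim H^{n-1}(K,\Omega_{[\nu^*]}\otimes\delta^k)_\vartheta .$$
*It depends only on $n$, $k$ and $\nu^*$. In particular, for $p\geq1$, the multiplicity of $V_\nu$ for the pair $(g,p)$ equals that of $V_{(n-1,\nu)}$ for the pair $(g+1,p-1)$.*

In rank $2$ the last assertion is visible in the presentation found by Hausel and Thaddeus [HT2].

We fix notation for the proof. For $\alpha\in Sp(2g)$ set
$$h_r(\alpha)=\sum_i(-1)^i\,\mathrm{tr}\big(\alpha\mid H^i(M_r)\big),\qquad \Delta(\alpha)=h_1(\alpha)=\det(1-\alpha).$$
For a vector bundle $V$ of rank $2b$ set
$$s_\alpha(V)=\prod_{j=1}^g\ \sum_i(-\alpha_j)^{b-i}\,[\wedge^iV].$$
This class is multiplicative in $V$, and $s_\alpha(\mathcal O^2)=\Delta(\alpha)$. The class $s_\alpha(\Omega_K)$ is the character of $\mathbb S$ evaluated at $-\alpha$.

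**Proof** (of Theorem 4). We show in Lemma 8 that the virtual $\Gamma$-module $\Delta(\alpha)\,\chi(K,s_\alpha(\Omega_K)\otimes\delta^k)$ is equal to
$$(-1)^{n-1}\sum_{rd=n}(-1)^{p(n-r)}\,d\;h_r(\alpha^d)\;\mathbb C\big[\Gamma/A[d]\big]. \tag{4}$$
Since $A[d]=r\Gamma$, a character occurs in $\mathbb C[\Gamma/A[d]]$ exactly when its order divides $r$, and then it occurs once. So the multiplicity of $\vartheta$ in (4) is $(-1)^{n-1}h_n(\alpha)$.

By Theorem 1, this multiplicity is also $(-1)^{n-1}\Delta(\alpha)$ times the trace of $-\alpha$ on $H^{n-1}(K,\mathbb S\otimes\delta^k)_\vartheta$. On the other hand, $h_n(\alpha)$ is $\Delta(\alpha)$ times the trace of $-\alpha$ on $H^*(\widehat M_n)$. The two representations thus have the same character. $\square$

It remains to prove (4). We first state the counting theorem that we use. For a box of a partition with arm $a$ and leg $l$, put
$$N(u)=(q^a-u^{-1}z^{l+1})(q^{a+1}-uz^l).$$
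Define $H_r(q,z,\alpha)$ by
$$\sum_\lambda T^{|\lambda|}\prod_{\square\in\lambda}(-q^az^l)^p\,\frac{\prod_jN(\alpha_j)}{N(1)}
=\exp\sum_{r,d\geq1}\frac{T^{rd}}{d}\,\frac{H_r(q^d,z^d,\alpha^d)}{(q^d-1)(1-z^d)}. \tag{5}$$
Transposing partitions shows that $H_r$ is symmetric in $q$ and $z$. The following is proved in [S, Me] for $p=0$, and in [MS, MO] for $p>0$.

> *$H_r$ is a Laurent polynomial. Take a curve over $\mathbb F_q$, of large characteristic, whose Frobenius eigenvalues are $\alpha_j$ and $q/\alpha_j$. Then*
> $$\#M_r(\mathbb F_q)=(-1)^{pr}q^{c}\,H_r(q,1,\alpha), \tag{6}$$
> *where the integer $c$ depends only on $g$, $p$ and $r$.*

**Lemma 6.** *$H_r(1,1,\alpha)=(-1)^{pr}h_r(\alpha)$.*

**Proof.** Let $B$ be the $\mathbb Z$-scheme of tricanonically embedded smooth pointed curves of genus $g$. After shrinking $B$, the spaces $M_r$ form a smooth family with a universal bundle. We may also assume that their $\ell$-adic cohomology sheaves are lisse and commute with base change.

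The group $\pi_1(B)$ acts on the first cohomology of the curve through $GSp(2g,\mathbb Q_\ell)$. Its image is Zariski dense: the geometric monodromy is dense in $Sp(2g)$, and the cyclotomic character has infinite image. The surjection from $\mathbb A$ onto $H^*(M_r)$ is $\pi_1(B)$-equivariant, where $GSp(2g)$ acts on Tate twists through its multiplier. Hence the action on $H^*(M_r)$ comes from an algebraic representation of $GSp(2g)$ extending that of $Sp(2g)$. Extend $h_r$ accordingly.

Let $\phi$ be the Frobenius at a closed point with residue field $\mathbb F_q$. The trace formula and Poincaré duality give
$$\#M_r(\mathbb F_q)=q^{\dim M_r}\,h_r(\phi^{-1}).$$
This expression and the right side of (6) are values at $\phi$ of regular class functions on $GSp(2g)$, with $q$ the multiplier. By Chebotarev's theorem the two functions coincide. Restrict them to $Sp(2g)$, where $q=1$ and $h_r(\alpha^{-1})=h_r(\alpha)$. $\square$

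Define $U_p(T)=\sum_{n\geq1}u_n(\alpha)T^n$ by
$$u_n(\alpha)=(-1)^{n-1}\sum_{rd=n}(-1)^{p(n-r)}\,\frac{r^2}{d}\,h_r(\alpha^d). \tag{7}$$
A line bundle $L$ on a surface $S$ induces a line bundle $L_n$ on $S^{[n]}$, by descent of $L^{\boxtimes n}$ to the symmetric product. In the next lemma we allow $n=1$, where $K$ is a point.

**Lemma 7.** *Let $L$ be a line bundle on $A$ and $e=\chi(L)$. Then*
$$e\,\Delta(\alpha)\,\chi\big(K,s_\alpha(\Omega_K)\otimes\delta^k\otimes L_n\big)=n^2\,[T^n]\exp\big(e\,U_p(T)\big), \tag{8}$$
$$\Delta(\alpha)\,\chi\big(K,s_\alpha(\Omega_K)\otimes\delta^k\big)=n^2u_n(\alpha). \tag{9}$$

**Proof.** For a smooth projective surface $S$ with a line bundle $L$, set
$$G_{S,L}(T)=\sum_{n\geq0}T^n\,\chi\big(S^{[n]},s_\alpha(\Omega)\otimes\delta^k\otimes L_n\big).$$
Let $\mathcal H_r$ be the class in the K-theory of $S$ obtained from $H_r$ by substituting the K-theoretic Chern roots of $\Omega_S$ for $q$ and $z$. Write $\psi_d$ for the substitution $\alpha\mapsto\alpha^d$. We claim that
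$$\log G_{S,L}\big((-1)^{p+1}T\big)=-\sum_{r,d\geq1}\frac{T^{rd}}d\,\psi_d\,\chi(S,\mathcal H_r\otimes L^r). \tag{10}$$

The bundle $\delta^k\otimes L_n$ is the determinant of the tautological class of $L+(k-1)\mathcal O$. By [EGL, Theorem 4.2], the left side of (10) is therefore a universal linear function of $L^2$, $L\cdot K_S$, $K_S^2$ and $c_2(S)$. The right side is such a function by Riemann–Roch. The vectors of these four numbers for toric pairs span $\mathbb Q^4$, so we may assume that $S$ and $L$ are toric.

Consider a fixed point of $S$ with cotangent weights $q,z$, and the monomial ideal supported there that corresponds to $\lambda$. The cotangent space of the Hilbert scheme has character
$$\sum_{\square\in\lambda}\big(q^{a+1}z^{-l}+q^{-a}z^{l+1}\big),$$
and $\delta$ has weight $\prod_\square q^az^l$. Thus each box contributes $\prod_j(q^az^l)^{-1}N(\alpha_j)$ to $s_\alpha(\Omega)$. It contributes $-(q^az^l)^{-1}N(1)$ to the denominator in the localization formula.

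Since $k-g+1=p$, the equivariant version of $G_{S,L}((-1)^{p+1}T)$ is a product, over the fixed points of $S$, of copies of the series (5). In each copy $T$ is multiplied by the weight of $L$. Take logarithms and apply localization on $S$ for each pair $(r,d)$. The non-equivariant limit is (10).

Now let $S=A$. Its cotangent bundle is trivial, so Lemma 6 gives
$$\chi(A,\mathcal H_r\otimes L^r)=(-1)^{pr}r^2e\,h_r(\alpha).$$
Hence $G_{A,L}=\exp(e\,U_p)$.

The translation map $A\times K\to A^{[n]}$ is étale of degree $n^4$. It pulls $\Omega$ back to $\mathcal O^2\oplus\Omega_K$, and $\delta$ back to $\delta|_K$. It pulls $c_1(L_n)$ back to $n\,c_1(L)+c_1(L_n|_K)$, because $H^1(K)=0$. Therefore
$$n^4\,[T^n]\,G_{A,L}=n^2e\,\Delta(\alpha)\,\chi\big(K,s_\alpha(\Omega_K)\otimes\delta^k\otimes L_n\big),$$
which is (8). Finally, apply (8) to the powers $L^b$ of an ample line bundle. Both sides are polynomials in $b$, and the coefficients of $b^2$ give (9). $\square$

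**Lemma 8.** *The virtual $\Gamma$-module $\Delta(\alpha)\,\chi(K,s_\alpha(\Omega_K)\otimes\delta^k)$ is equal to (4).*

**Proof.** Let $\gamma\in\Gamma$ have order $m$, and write $n=mn'$. We compute the trace of $\gamma$ by the holomorphic Lefschetz formula.

*The fixed locus* (compare [BNS]). Let $\pi:A\to A'=A/\langle\gamma\rangle$ be the quotient. Pullback of subschemes identifies $A'^{[n']}$ with the fixed locus of $\gamma$ in $A^{[n]}$. On this locus the summation map is, up to a translation, the summation map of $A'$ followed by the isogeny $A'\to A$, $\pi(a)\mapsto ma$. That isogeny has degree $m^3$. So $K^\gamma$ consists of $m^3$ translates of $K'=K_{n'-1}(A')$.

*The bundles.* Write $\pi_*\mathcal O_A=\bigoplus_{\zeta^m=1}P_\zeta$, with $P_\zeta\in\mathrm{Pic}^0(A')$. At the point $\pi^{-1}(Z')$, the tangent space of $A^{[n]}$ has eigenspaces $\mathrm{Hom}(I_{Z'},\mathcal O_{Z'}\otimes P_\zeta)$. The fiber of $\mathcal O^{[n]}$ has eigenspaces $H^0(\mathcal O_{Z'}\otimes P_\zeta)$. Since $\mathrm{Pic}^0(A')$ is connected, the Chern classes of these eigenbundles do not depend on $\zeta$.

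Let $\Psi$ be the ring endomorphism of $H^{ev}(K')$ that multiplies $H^{2i}$ by $m^i$. Let $w$ run over the $2n'$ Chern roots of $\Omega_{A'^{[n']}}|_{K'}$, two of which are zero. We use the identity $\prod_\zeta(1-\zeta y)=1-y^m$.

The element $\gamma$ acts on $\delta$ by $(\prod_\zeta\zeta)^{n'}=(-1)^{n-n'}$. So the Chern character of $\delta^k$, evaluated at $\gamma$, is
$$(-1)^{k(n-n')}\,\Psi\,\mathrm{ch}(\delta_{K'}^k).$$
For $\Delta(\alpha)s_\alpha(\Omega_K)=s_\alpha(\Omega_{A^{[n]}}|_K)$ the corresponding class is
$$\prod_j\Big[(-\alpha_j)^n\prod_w(1-\alpha_j^{-m}e^{mw})\Big]=(-1)^{g(n-n')}\,\Delta(\alpha^m)\,\Psi\,\mathrm{ch}\,s_{\alpha^m}(\Omega_{K'}).$$
The Todd class and the normal bundle together contribute
$$\mathrm{td}(K')\prod_w\prod_{\zeta\neq1}(1-\zeta e^w)^{-1}=m^{-2-\dim K'}\,\Psi\,\mathrm{td}(K').$$

*The trace.* We have $\int_{K'}\Psi(\cdot)=m^{\dim K'}\int_{K'}(\cdot)$ and $g+k\equiv p+1 \pmod 2$. Summing over the $m^3$ components, the trace of $\gamma$ is
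$$(-1)^{(p+1)(n-n')}\,m\,\Delta(\alpha^m)\,\chi\big(K',s_{\alpha^m}(\Omega_{K'})\otimes\delta^k\big).$$
By (9) for $K'$, this equals
$$(-1)^{n-1}\sum_{rd=n,\ m\mid d}(-1)^{p(n-r)}\,d\,r^4\,h_r(\alpha^d).$$
The trace of $\gamma$ on $\mathbb C[\Gamma/A[d]]$ is $r^4$ if $m\mid d$, and $0$ otherwise. So this sum is also the trace of $\gamma$ on (4). $\square$

This completes the proof of Theorem 4.

## 4. Chern numbers and the order of the pole

Put $z_j=2-\alpha_j-\alpha_j^{-1}$. Characters of $Sp(2g)$ are symmetric polynomials in $z_1,\dots,z_g$, and $\Delta=z_1\cdots z_g$.

**Corollary 9.** *Modulo terms of degree greater than $n(g-1)+1$ in the $z_j$,*
$$\sum_{rd=n}(-1)^{p(n-r)}\,r^4d\;h_r(\alpha^d)\ \equiv\sum_{i_1+\dots+i_g=n-1}\Big(\int_Kc_{2i_1}\cdots c_{2i_g}\Big)\,z_1^{\,n-i_1}\cdots z_g^{\,n-i_g}.$$
*In particular, the left side has no terms of degree less than $n(g-1)+1$. For $g\geq n-1$ it determines all Chern numbers of $K$.*

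**Proof.** Let $\pm x_1,\dots,\pm x_{n-1}$ be the Chern roots of $\Omega_K$. Then $c(K)=\prod_i(1-x_i^2)$, and
$$\mathrm{ch}\,s_\alpha(\Omega_K)=\prod_{i,j}\big(z_j+e^{x_i}+e^{-x_i}-2\big).$$
Each class $e^{x_i}+e^{-x_i}-2$ begins with $x_i^2$, so a product of more than $n-1$ of them vanishes. By Riemann–Roch, the part of $\chi(K,s_\alpha(\Omega_K)\otimes\delta^k)$ of lowest possible degree in the $z_j$ is thus $\int_K\prod_{i,j}(z_j+x_i^2)$. Expand this product and apply (9). $\square$

For $p=0$, divide by $\Delta$ and set $z_j=0$. Möbius inversion then recovers the formula $\chi(\widehat M_n)=\mu(n)\,n^{2g-3}$ of [HR].

**Corollary 10.** *Set $c=p(p+2g-2)$. Then*
$$U_p\big(T\,e^{\,c\,U_0(T)}\big)=U_0(T).$$
*So the $Sp(2g)$-representations $H^*(M_r)$ for $p=0$ and $r\leq n$ determine the representation $H^*(M_n)$ for every $p$.*

**Proof.** Let $q_K$ be the Beauville form, taken to be half the intersection form if $n=2$. For $L$ on $A$ with $\chi(L)=e$, we have
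$$q_K(\delta^k\otimes L_n)=2e-2nk^2 .$$
By Fujiki's theorem (see [Hu, 1.11]) there is a polynomial $P_n$, with coefficients depending on $\alpha$, such that
$$\Delta(\alpha)\,\chi(K,s_\alpha(\Omega_K)\otimes N)=P_n\big(q_K(N)/2\big)$$
for every line bundle $N$ on $K$. For $n=1$ take $P_1=\Delta$. Equation (8) with $p=0$ gives
$$e\,P_n\big(e-n(g-1)^2\big)=n^2\,[T^n]\exp(e\,U_0).$$
This holds for infinitely many $e$, hence identically in $e$.

Now let $p>0$ and put $e=-nc$. Since $c=k^2-(g-1)^2$, equation (9) yields
$$[T^n]\,U_p=-\frac1{nc}\,[T^n]\exp(-nc\,U_0)=\frac1n\,[T^{n-1}]\,U_0'\,\exp(-nc\,U_0).$$
By Lagrange inversion, the last expression is the coefficient of $y^n$ in $U_0$, expanded in the variable $y=Te^{cU_0(T)}$. $\square$

**Example 11.** Let $g=2$ and $p=0$. Write $\sigma_1=z_1+z_2$ and $\sigma_2=z_1z_2$.

For $n=2$, the variety $K$ is a Kummer K3 surface with $\delta^2=-8$, and
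$$\chi(K,s_\alpha(\Omega_K)\otimes\delta)=-24\sigma_1-2\sigma_2 .$$
Equation (9) gives $h_2/\Delta=2\sigma_1-2$. So $H^*(\widehat M_2)$ is the sum of six trivial and two standard representations.

For $n=3$ we have $c_2^2=756$ and $c_4=108$. For a line bundle $N$ we have $\int c_2N^2=54\,q_K(N)$ and $\chi(N)=3\binom{q_K(N)/2+2}{2}$. Hence
$$\chi(K,s_\alpha(\Omega_K)\otimes\delta)=108\sigma_1^2+540\sigma_2+144\sigma_1\sigma_2+3\sigma_2^2 ,$$
and (9) gives
$$h_3/\Delta=2\sigma_1\sigma_2+\sigma_1^2+6\sigma_2+2\sigma_1-3 .$$
Setting $z_1=z_2=4$ gives $\dim H^*(\widehat M_3)=429$, in agreement with the Betti numbers found by Gothen [Go].

**Question.** Is there a natural map inducing the isomorphism of Theorem 4? If so, how do the universal classes act on $H^{n-1}(K,\mathbb S\otimes\delta^k)_\vartheta$?

## 5. Appendix: A table of dimensions

The entries are $\dim H^*(\widehat M_n)=\dim H^{n-1}(K,\mathbb S\otimes\delta^k)_\vartheta$. They are computed from (9) and Riemann–Roch on $K$.

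| $(g,p)$ | $(2,0)$ | $(2,1)$ | $(2,2)$ | $(3,0)$ | $(3,1)$ |
|---|---|---|---|---|---|
| $n=2$ | 14 | 26 | 46 | 128 | 208 |
| $n=3$ | 429 | 1709 | 5549 | 40429 | 112109 |
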